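\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cone}{\operatorname{cone}}
\newcommand{\shi}{{\operatorname{Shi}}}

\title[Indecomposable inversions and low elements]{Indecomposable inversions and low elements in affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapelier-Laget and Hohlweg proved that the low elements of an affine Coxeter group are the elements of minimal length in the regions of its Shi arrangement. We give a short proof of this theorem, uniform across types. Call an inversion of $w$ indecomposable if it is not the sum of two inversions of $w$. We show that an indecomposable inversion taking the largest value at a given point of the fundamental alcove is a right descent root of $w$, and the theorem follows at once. The argument rests on the fact that the difference of two roots at an acute angle is a root or zero.
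\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system, $\ell$ its length function, and $\Phi=\Phi^+\sqcup\Phi^-$ its root system, with simple roots $\Delta=\{\alpha_s\mid s\in S\}$. For $X\subseteq\Phi$, write $\cone_\Phi(X)$ for the set of roots that are nonnegative linear combinations of elements of $X$. The \emph{inversions} of $w\in W$ are the elements of
$$N(w)=\Phi^+\cap w(\Phi^-).$$
There are $\ell(w)$ of them, and $N(u)\subseteq N(w)$ if and only if $u$ is a \emph{prefix} of $w$, that is, some reduced word for $w$ begins with a reduced word for $u$; see \cite[\S3.1 and \S4.4]{BjBr05}.

\subsection{Small roots and Shi regions}
Following Brink and Howlett \cite{BrHo93}, a positive root $\beta$ \emph{dominates} a positive root $\alpha$ if every inversion set containing $\beta$ contains $\alpha$, and $\beta$ is \emph{small} if it dominates only itself. Let $\Sigma$ be the set of small roots, and put $\Sigma(w)=\Sigma\cap N(w)$.

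The hyperplanes of the small roots form the \emph{Shi arrangement}, which cuts the Tits cone into \emph{Shi regions}. The chambers of $u$ and $w$ lie in the same region when they are on the same side of each of these hyperplanes, that is, when $\Sigma(u)=\Sigma(w)$. We then write $u\sim_\shi w$. The set of elements that have minimal length in their region is
$$L_\shi=\{w\in W\mid \ell(w)\le\ell(u)\text{ for all }u\sim_\shi w\}.$$

\subsection{Low elements}
An element $w$ is \emph{low} if $N(w)=\cone_\Phi(\Sigma(w))$. The set $L$ of low elements was introduced by Dehornoy, Dyer and Hohlweg \cite{DDH15}, and Dyer and Hohlweg conjectured that every Shi region contains a low element \cite[Conjecture~2]{DyHo16}.

For affine groups, Shi \cite{Shi87} had shown that each region has a unique shortest element. Chapelier-Laget and Hohlweg \cite{ChHo22} proved that this element is low. Their proof is an induction that starts from the results of Cellini and Papi \cite{CePa00} on dominant regions, and it uses Shi's classification of sign types together with case analyses in types $A_2$, $B_2$ and $G_2$.

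Dyer, Fishel, Hohlweg and Mark \cite{DFHM24} then proved the conjecture for all Coxeter systems. They work with the \emph{short inversions}, which span the extreme rays of the cone generated by $N(w)$. They order these by means of maximal dihedral reflection subgroups, show that each lies between a left and a right descent root, and compare dominance along this order. Przytycki and Yau \cite{PrYa24} gave a short proof, based on the bipodality of small roots, that every Shi region has a smallest element; their argument does not identify this element as low.

\subsection{Main results}
We give a new proof of the main theorem of \cite{ChHo22}.

\begin{thm}[Chapelier-Laget and Hohlweg]\label{thm:main}
Let $(W,S)$ be an affine Coxeter system. Then $L_\shi=L$. Each Shi region contains exactly one low element, and this element is a prefix of every element of the region.
\end{thm}

We prove a little more: in the crystallographic root system, every inversion of an element of $L_\shi$ is a \emph{sum} of small inversions (Theorem~\ref{thm:equiv}). The proof uses only textbook properties of root systems. It needs no earlier result on Shi regions or low elements, no reflection subgroups and no case analysis. It does use that $W$ is affine, so it does not replace \cite{DFHM24} for other Coxeter groups.

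The plan of bounding the generators of $N(w)$ by the right descent roots of $w$ comes from \cite{DFHM24}. What we change is the choice of generators. We take the inversions that are not sums of two inversions, and for these the bound follows from a single extremal argument (Proposition~\ref{prop:key}). Decompositions into sums of roots were used for dominant regions by Cellini and Papi \cite{CePa00}, Sommers \cite{So05} and Athanasiadis \cite{At05}; the last of these relates a notion of indecomposable root to the walls of a region.

\subsection{Outline of the article}
Notation and standard facts are collected in \S\ref{se:affine}. The key proposition is proved in \S\ref{se:indec}. In \S\ref{se:proof} we deduce Theorem~\ref{thm:main}, and then recover the descent-wall theorem of \cite{ChHo22} as a corollary.

\section{Affine Coxeter systems}\label{se:affine}

The system $(W,S)$ is irreducible and affine from now on, except in \S\ref{ss:end}.

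\subsection{Roots as affine functions}
We use the usual crystallographic realization; see \cite[Chapter~4 and \S6.5]{Hu90} or \cite[\S3]{DyLe11}. It differs from the standard geometric representation by positive rescalings of the roots, which affect neither $L$ nor $L_\shi$.

Let $\Phi_0$ be a reduced irreducible crystallographic root system spanning a Euclidean space $(V_0,\langle\cdot,\cdot\rangle)$, with simple system $\Delta_0$ and highest root $\alpha_0$. Regard $V=V_0\oplus\mathbb R\delta$ as the space of affine functions on $V_0$, and give it a symmetric bilinear form $B$, by setting
$$(\alpha+k\delta)(x)=\langle\alpha,x\rangle+k,\qquad B(\alpha+k\delta,\alpha'+k'\delta)=\langle\alpha,\alpha'\rangle .$$
The roots and the simple roots are
$$\Phi=\Phi_0+\mathbb Z\delta,\qquad \Delta=\Delta_0\sqcup\{\delta-\alpha_0\}.$$
The group $W$ is generated by the orthogonal reflections in the hyperplanes $H_\beta=\{x\in V_0\mid\beta(x)=0\}$, $\beta\in\Phi$. It acts on $V$ by $(w\beta)(x)=\beta(w^{-1}x)$, fixing $\delta$ and preserving $\Phi$. It permutes simply transitively the \emph{alcoves}, that is, the components of the complement of these hyperplanes. The \emph{fundamental alcove} $A_\circ$ is the set where all simple roots are positive. A root is positive if and only if it is positive on $A_\circ$, and it is then a combination of simple roots with nonnegative integer coefficients.

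\subsection{Inversions and descent roots}
Fix once and for all a point $o\in A_\circ$. No root vanishes at a point of $W\cdot o$, and
\begin{equation}\label{eq:inv}
N(w)=\{\beta\in\Phi\mid \beta(o)>0>\beta(w\cdot o)\}.
\end{equation}
In particular $\cone_\Phi(N(w))=N(w)$. The set of \emph{right descent roots} of $w$ is
$$ND_R(w)=N(w)\cap\{-w(\alpha_s)\mid s\in S\}.$$
Since $s$ permutes $\Phi^+\setminus\{\alpha_s\}$, we have
\begin{equation}\label{eq:desc}
N(ws)=N(w)\setminus\{\beta\}\qquad\text{if }\beta=-w(\alpha_s)\in ND_R(w).
\end{equation}

\subsection{Small roots}
The following description is well known.

\begin{lem}\label{lem:small}
Let $\alpha,\beta\in\Phi^+$. Then $\beta$ dominates $\alpha$ if and only if $\beta-\alpha\in\mathbb N\delta$. Hence
$$\Sigma=\{\beta\in\Phi^+\mid\beta(o)<1\}.$$
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:inv}, $\beta$ dominates $\alpha$ if and only if the open set $\{x\mid\beta(x)<0<\alpha(x)\}$ meets no alcove, that is, is empty. This happens exactly when the linear parts of $\alpha$ and $\beta$ are positively proportional, hence equal, and $\beta\ge\alpha$. So $\beta$ is small if and only if the root $\beta-\delta$ is negative.
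\end{proof}

\section{Indecomposable inversions}\label{se:indec}

\subsection{Sums of roots}
Adjoin the integer constants to $\Phi$, and set
$$\widehat\Phi=\Phi\sqcup\mathbb Z\delta=(\Phi_0\cup\{0\})+\mathbb Z\delta .$$
This set is stable under $W$ and under negation. If $\alpha,\alpha'\in\Phi_0$ and $\langle\alpha,\alpha'\rangle>0$, then $\alpha-\alpha'\in\Phi_0\cup\{0\}$ by \cite[Lemma~9.4]{Hu72}. Therefore
\begin{equation}\label{eq:acute}
\beta,\gamma\in\widehat\Phi\ \text{ and }\ B(\beta,\gamma)>0\quad\Longrightarrow\quad\beta-\gamma\in\widehat\Phi .
\end{equation}
We need two classical consequences. The second is a variant of \cite[Lemma~3.2]{So05}.

\begin{lem}\label{lem:roots}\leavevmode
\begin{enumerate}
\item Every $\beta\in\Phi^+\setminus\Delta$ is the sum of two elements of $\widehat\Phi$ that are positive at $o$.
\item Let $\beta,\gamma,\eta,\zeta\in\Phi$ with $\gamma=\eta+\zeta$. If $\beta-\gamma\in\widehat\Phi$, then $\beta-\eta\in\widehat\Phi$ or $\beta-\zeta\in\widehat\Phi$.
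\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $B(\beta,\beta)>0$, some simple root $\alpha$ occurring in $\beta$ has $B(\beta,\alpha)>0$. Then $\beta-\alpha$ lies in $\widehat\Phi$ by Eq.~\eqref{eq:acute}. It is a nonempty sum of simple roots, so it is positive at $o$.

(2) We have
$$B(\beta,\eta)+B(\gamma-\beta,\eta)+B(\beta,\zeta)+B(\gamma-\beta,\zeta)=B(\gamma,\gamma)>0 .$$
By the symmetry between $\eta$ and $\zeta$, we may assume that one of the first two terms is positive. By Eq.~\eqref{eq:acute}, the set $\widehat\Phi$ then contains $\beta-\eta$ or $(\gamma-\beta)-\eta=-(\beta-\zeta)$.
\end{proof}

\subsection{Highest indecomposable inversions are descent roots}

\begin{defi}
An inversion of $w$ is \emph{indecomposable} if it is not the sum of two inversions of $w$.
\end{defi}

If $\beta=\eta+\zeta$ in $N(w)$, then $\eta(o)$ and $\zeta(o)$ are smaller than $\beta(o)$. As $N(w)$ is finite, every inversion of $w$ is therefore a sum of indecomposable ones.

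\begin{prop}\label{prop:key}
Let $w\in W\setminus\{e\}$. Among the indecomposable inversions of $w$, let $\beta$ be one for which $\beta(o)$ is largest. Then $\beta\in ND_R(w)$.
\end{prop}

\begin{proof}
Put $p=w\cdot o$. An element of $\widehat\Phi$ that is nonnegative at $o$ and negative at $p$ is nonconstant, hence a root, hence an inversion of $w$ by Eq.~\eqref{eq:inv}. Suppose that $\beta\notin ND_R(w)$, and consider
$$X=\{\gamma\in N(w)\mid \beta-\gamma\in\widehat\Phi\ \text{ and }\ (\beta-\gamma)(p)<0\}.$$

\emph{The set $X$ is not empty.} The positive root $-w^{-1}(\beta)$ is not simple. Decomposing it by Lemma~\ref{lem:roots}(1) and applying $-w$, we write $\beta$ as the sum of two elements of $\widehat\Phi$ that are negative at $p$. Since $\beta(o)>0$, one of them is positive at $o$, and that one belongs to $X$.

Choose $\gamma\in X$ with $\gamma(o)$ smallest.

\emph{The inversion $\gamma$ is indecomposable.} Suppose that $\gamma=\eta+\zeta$ with $\eta,\zeta\in N(w)$. By Lemma~\ref{lem:roots}(2) we may assume that $\beta-\eta\in\widehat\Phi$. As $\beta-\eta=(\beta-\gamma)+\zeta$ is negative at $p$, we get $\eta\in X$. But $\eta(o)<\gamma(o)$, contrary to the choice of $\gamma$.

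The choice of $\beta$ now gives $\gamma(o)\le\beta(o)$. So $\beta-\gamma\in\widehat\Phi$ is nonnegative at $o$ and negative at $p$, and is an inversion of $w$. Then $\beta=\gamma+(\beta-\gamma)$ is decomposable, a contradiction.
\end{proof}

\begin{ex}[Type $\tilde A_2$]
Write $\Delta=\{\alpha_1,\alpha_2,\alpha_3\}$ with $\alpha_3=\delta-\alpha_1-\alpha_2$, and let $w=s_3s_1s_2s_1$. Then
$$N(w)=\{\alpha_3,\ \delta-\alpha_1,\ \delta-\alpha_2,\ \delta+\alpha_3\},\qquad ND_R(w)=\{\delta-\alpha_1,\ \delta-\alpha_2\}.$$
The inversion with the largest value at $o$ is $\delta+\alpha_3$. It is neither small nor a descent root, but it decomposes as $(\delta-\alpha_1)+(\delta-\alpha_2)$. The other three inversions are indecomposable. The largest of their values at $o$ is taken by $\delta-\alpha_1$ or by $\delta-\alpha_2$, depending on $o$.
\end{ex}

\section{Proof of Theorem~\ref{thm:main} and the descent-wall theorem}\label{se:proof}

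\subsection{The irreducible case}

\begin{thm}\label{thm:equiv}
For $w\in W$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $w\in L_\shi$;
\item every right descent root of $w$ is small;
\item every inversion of $w$ is a sum of small inversions of $w$;
\item $w\in L$.
\end{enumerate}
When they hold, $N(w)\subseteq N(u)$ for all $u\sim_\shi w$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). If a right descent root $-w(\alpha_s)$ is not small, then Eq.~\eqref{eq:desc} gives $ws\sim_\shi w$ and $\ell(ws)<\ell(w)$.

(ii)$\Rightarrow$(iii). We may assume that $w\ne e$. By Proposition~\ref{prop:key}, the largest value at $o$ of an indecomposable inversion is taken by a right descent root. By (ii) and Lemma~\ref{lem:small}, this value is less than $1$. So all indecomposable inversions are small, again by Lemma~\ref{lem:small}, and every inversion is a sum of these.

(iii)$\Rightarrow$(iv). We have $N(w)\subseteq\cone_\Phi(\Sigma(w))\subseteq\cone_\Phi(N(w))=N(w)$.

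(iv)$\Rightarrow$(i). If $u\sim_\shi w$, then
$$N(w)=\cone_\Phi(\Sigma(w))=\cone_\Phi(\Sigma(u))\subseteq N(u).$$
This gives $\ell(w)\le\ell(u)$, and also the last assertion.
\end{proof}

\begin{remark}
For $m\in\mathbb N$, the extended Shi arrangement and the $m$-low elements are defined by replacing $\Sigma$ with the set $\Sigma_m$ of positive roots that dominate at most $m$ other roots. By Lemma~\ref{lem:small}, $\Sigma_m=\{\beta\in\Phi^+\mid\beta(o)<m+1\}$. The proof above, with $m+1$ in place of $1$, therefore also gives the affine case of \cite[Theorem~1.1]{DFHM24} for every $m$.
\end{remark}

\subsection{Conclusion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W$ is irreducible, then $L_\shi=L$ by Theorem~\ref{thm:equiv}. A shortest element of a Shi region is thus low, and every low element is a prefix of all the elements of its region. In particular a region has only one low element.

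In general, $W=W_1\times\dots\times W_r$ with each $W_i$ irreducible and affine. The root systems $\Phi_i$ of the factors span independent subspaces, their union is $\Phi$, and $N(w_1\cdots w_r)=\bigsqcup_i N(w_i)$ for $w_i\in W_i$. A positive root of $\Phi_i$ is an inversion of an element of $W_i$, so it dominates no root outside $\Phi_i$. Hence $\Sigma$ is the union of the sets of small roots of the factors. It follows that $L$, $L_\shi$, the relation $\sim_\shi$ and the prefix order are the products of their counterparts for the $W_i$, and the theorem follows from the irreducible case.
\end{proof}

\subsection{Descent-walls}
Let $W$ be irreducible again, and view the Shi regions in $V_0$. A \emph{descent-wall} of a region $\mathcal R$ is a hyperplane that supports a facet of $\mathcal R$ and separates $\mathcal R$ from $A_\circ$. The next statement is the main step of the proof in \cite{ChHo22}. Here it is a consequence of the theorem.

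\begin{cor}[Descent-wall theorem \cite{ChHo22}]
If $w$ is the low element of a Shi region $\mathcal R$, then the descent-walls of $\mathcal R$ are the hyperplanes $H_\beta$ with $\beta\in ND_R(w)$.
\end{cor}

\begin{proof}
If $\beta\in ND_R(w)$, then $\beta$ is small by Theorem~\ref{thm:equiv}, and $H_\beta$ supports a facet of the alcove $w\cdot A_\circ\subseteq\mathcal R$ and separates it from $A_\circ$. So $H_\beta$ is a descent-wall of $\mathcal R$.

Conversely, let $H_\beta$, with $\beta\in\Sigma$, be a descent-wall, and let $u$ be the low element of the region across the corresponding facet. Then $\Sigma(w)=\Sigma(u)\sqcup\{\beta\}$, so $N(u)=\cone_\Phi(\Sigma(u))\subsetneq N(w)$. Thus $u$ is a proper prefix of $w$, and by Eq.~\eqref{eq:desc} some $\gamma\in ND_R(w)$ is not in $N(u)$. Since $\gamma$ is small, it lies in $\Sigma(w)\setminus\Sigma(u)=\{\beta\}$.
\end{proof}

\end{document}
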